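# Clock-based Dirac observables and the scattering of cylindrical gravitational waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** The asymptotic Dirac observables that Kouletsis, Hájíček and Bičák found for Einstein–Rosen waves are labelled by the time of an auxiliary flat metric, and they scatter linearly. Here the radiation fields are referred to the proper time of distant observers, or to Bondi time. The resulting observables are shown to be global Darboux coordinates. They map the physical phase space onto a ball, turn the bounded non-polynomial Hamiltonian into the free one, and arise as Møller limits of its flow. The scattering map is obtained exactly and is nonlinear. In Bondi time, its lowest nonlinear term equals the s-wave part of the covariant graviton-exchange amplitude. Linearized quantum fluctuations are then treated about a wave of arbitrary strength. Soft quanta are created with the spectrum $n\,d\omega/\omega$, where $n$ is an explicit function of the total energy, so that the Fock space carries no unitary scattering matrix. The infrared sectors are classified, and a dressing that restores unitarity is given.

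## I. Introduction

A scattering matrix compares the radiation received by distant observers with the radiation they have sent. In a generally covariant theory, both must be Dirac observables, and both must be labelled by a time that the observers can read. This is delicate when the gravitational field does not die out at infinity, because the rate of the clocks then depends on the radiation.

Einstein–Rosen waves are the simplest example [2]. They reduce to three-dimensional gravity with a scalar field, and the geometry at infinity is a cone. The Hamiltonian is a bounded function of the free energy $E$ of the field [3,4], and null infinity is well understood [5].

On this basis, Kouletsis, Hájíček and Bičák [1] constructed a gauge-invariant Hamiltonian dynamics. Their observables are the radiation fields as functions of the null coordinates of an auxiliary Minkowski metric. These have free Poisson brackets, but the asymptotic time translation acts on them nonlinearly. Their scattering map is a Hilbert transform, which multiplies each one-graviton state by $-i$. The relation of this map to the Hamiltonian was left open.

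Later work has studied the energy-dependent rescaling of time at spatial infinity and its effect on commutators and particles [6]. For two polarizations, an exact algebra of observables is known [7], and tree amplitudes have been calculated by Penna [8]. These amplitudes also refer to the auxiliary time, and they vanish in the polarized sector. Three-dimensional gravity, however, has a non-zero graviton-exchange amplitude, and radiation is known to displace the clocks at its null infinity [9].

In the present paper, we include the clocks in the observables and solve the resulting scattering problem. Field-dependent null times have been used in dilaton gravity [10] and on null hypersurfaces [11], and the energy exchange of crossing shells is well known [12,13]. We also draw on pair creation by reparametrizations [14], the action of diffeomorphisms on Fock space [15], the sectors produced by a kink at infinity [16], and infrared dressing [17]. To our knowledge, the results of Secs. V–VII are new.

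Sec. II explains the mechanism for two pulses. Sec. III collects the facts needed from Ref. [1] and fixes the fall-off. In Sec. IV, the readings of distant clocks are calculated. Sec. V proves that the fields labelled by these readings are global canonical coordinates in which the Hamiltonian is quadratic.

Sec. VI obtains the scattering map from the Hamiltonian flow. It also shows that the map reproduces the covariant tree amplitude, which the linear map of Ref. [1] does not contain. Sec. VII treats the quantum theory. Its results hold for linearized fluctuations and are exact in $GE$. We set $\hbar=1$.

## II. Change of clock in a two-pulse model

Let two short pulses come in at advanced times $V_1<V_2$, with free energies $\omega_1,\omega_2$ and Liouville form $V_1d\omega_1+V_2d\omega_2$. Let them leave at the retarded times $U_i=V_i$ with unchanged energies.

Suppose that a distant clock runs at the rate $e^{\kappa s}$, where $s$ is the energy between it and the axis and $\kappa>0$ is a constant. Put $E=\omega_1+\omega_2$ and

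$$k(s)=\frac{1-e^{-\kappa s}}{\kappa}.\tag{2.1}$$

We set the clock so that it shows $e^{\kappa E}V$ after both pulses have passed. Its readings are then

$$\tau_2=e^{\kappa E}V_2,\qquad \tau_2-\tau_1=e^{\kappa\omega_1}(V_2-V_1).$$

Define $\epsilon_1=k(\omega_1)$ and $\epsilon_1+\epsilon_2=k(E)$. We find

$$V_1d\omega_1+V_2d\omega_2=V_2\,dE-(V_2-V_1)\,d\omega_1=\tau_1d\epsilon_1+\tau_2d\epsilon_2 .$$

Thus the readings are canonical coordinates, and the nonlinear Hamiltonian $k(E)$ is simply the sum of their momenta.

Between the outgoing pulses, the enclosed energy is $\omega_2$ instead of $\omega_1$. The outgoing momenta therefore satisfy $\epsilon_2'=k(\omega_2)$ and $\epsilon_1'+\epsilon_2'=k(E)$, which gives

$$(1-\kappa\epsilon_1)(1-\kappa\epsilon_2')=1-\kappa(\epsilon_1+\epsilon_2).$$

For $\kappa=8G$, this is the Dray–'t Hooft–Redmount relation [12]. A reflection that is trivial in the auxiliary time exchanges energy in the time of the clock.

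## III. Polarized cylindrical waves: radiation fields and fall-off

The reduced metric and the scalar field are

$$ds^2=e^{\gamma}(-dT^2+dR^2)+R^2d\varphi^2,\qquad 
\phi=\frac1{\sqrt2}\int_0^\infty d\omega\,\big[A(\omega)J_0(\omega R)e^{-i\omega T}+\text{c.c.}\big].$$

Write $\gamma=8Gs$ and $j_\pm=\tfrac12\sqrt R\,(\phi_{,T}\mp\phi_{,R})$. Einstein's equations give

$$s(T,0)=0,\qquad s_{,R}=j_+^2+j_-^2,\qquad s_{,T}=j_-^2-j_+^2 .\tag{3.1}$$

The constant $E=s(T,\infty)$ is the free energy.

We take the following facts from Ref. [1]. Let $U=T-R$ and $V=T+R$. The product $\sqrt R\,\phi$ tends to $g(V)$ at $\mathcal I^-$ and to $f(U)$ at $\mathcal I^+$, where

$$g(V)=\frac1{2\sqrt\pi}\int_0^\infty\frac{d\omega}{\sqrt\omega}\big[a(\omega)e^{-i\omega V}+\text{c.c.}\big],\qquad a=e^{i\pi/4}A,\qquad f=Jg .\tag{3.2}$$

The operator $J$ multiplies $a$ by $-i$. Equivalently,

$$(Jg)(U)=-\frac1\pi\,P\!\!\int\frac{g(V)\,dV}{U-V}.$$

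Either $g$ or $f$ is a complete set of Dirac observables, and

$$\Omega=\int dV\,dg'\wedge dg=\int dU\,df'\wedge df,\qquad E=\int g'^2dV=\int f'^2dU .\tag{3.3}$$

In particular, $\{g,\int\xi g'^2dV\}=\xi g'$ for a fixed function $\xi$. The Hamiltonian $H=(1-e^{-4GE})/4G$ generates translations of the asymptotic time $e^{4GE}T$.

As the phase space, we choose the space $\mathcal X$ of real smooth functions with

$$|g^{(n)}(V)|\le C_n(1+|V|)^{-n-1/2},\qquad n\ge0 .\tag{3.4}$$

This condition is equivalent to

$$|(\omega\partial_\omega)^nA|\le C_{nN}(1+\omega)^{-N}\quad\text{for all }n,N.\tag{3.5}$$

To see this, cut $A$ into smooth pieces supported at $\omega\sim2^m$. Each piece contributes $O\big(2^{m(n+1/2)}(1+2^m|V|)^{-M}\big)$ to $g^{(n)}$, for any $M$, with additional rapid decay for $m>0$. Summation gives (3.4). Conversely, the piece of $g$ at $|V|\sim2^m$, $m\geq0$, contributes $O\big((2^m\omega)^{1/2}(1+2^m\omega)^{-M}\big)$ to the left side of (3.5).

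Hence $J\mathcal X=\mathcal X$. The space contains all smooth Cauchy data of compact support, as well as the Weber–Wheeler–Bonnor pulse $A=Ce^{-c\omega}$.

We need two further properties. First, the two-dimensional Fourier transforms of $\phi_{,T}$ and $\nabla\phi$ at $T=0$ are multiples of $\operatorname{Im}A(|\mathbf k|)$ and $(\mathbf k/|\mathbf k|)\operatorname{Re}A(|\mathbf k|)$. The same decomposition shows that both fields are $O(R^{-2})$, so that $E-s(0,R)=O(R^{-2})$. By (3.1), $s$ is non-decreasing along outgoing rays. Therefore

$$0\le E-s(T,T-U)\le C(1+|U|)^{-2}\qquad(T\ge0,\ U\le0).\tag{3.6}$$

Second, as $T\to+\infty$,

$$j_+(T,T-\cdot)\to f',\qquad j_-(T,\cdot)\to0\qquad\text{in }L^2 .\tag{3.7}$$

If $A$ has compact support in $(0,\infty)$, the first limit holds locally uniformly by the asymptotics of the Bessel functions. Since $\int(j_+^2+j_-^2)\,dR=\int f'^2dU$, both limits then hold in norm. The general case follows by density.

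Time reversal gives the corresponding statements in the past. It follows that $s$ tends at $\mathcal I^-$ and $\mathcal I^+$, uniformly in $V$ and $U$, to

$$s_-(V)=\int_{-\infty}^Vg'^2,\qquad s_+(U)=\int_U^\infty f'^2 .$$

## IV. Clocks at null infinity

Let $\kappa=4G$. A clock at rest at radius $R$, started at $T=0$, shows $\int_0^Te^{\kappa s}dT'$. We read it at $T=R+U$ and subtract $e^{\kappa E}R$, its distance from the tip of the asymptotic cone. The result is

$$e^{\kappa E}U-\int_{-R}^U\big(e^{\kappa E}-e^{\kappa s(R+U',R)}\big)\,dU' .$$

By (3.6) and dominated convergence, this has a limit $\tau_+(U)$ as $R\to\infty$. Together with its counterpart at $\mathcal I^-$, it reads

$$\begin{aligned}\tau_+(U)&=e^{\kappa E}U-\int_{-\infty}^U\big(e^{\kappa E}-e^{\kappa s_+}\big)\,dU',\\
\tau_-(V)&=e^{\kappa E}V+\int_V^\infty\big(e^{\kappa E}-e^{\kappa s_-}\big)\,dV' .\end{aligned}\tag{4.1}$$

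The limits are the same if the clocks are started on any other slice along which $T\to0$ at infinity. They depend only on the solution and on the zero of the asymptotic time.

We shall use (4.1) for any $\kappa>0$. The rates are $\tau_\pm'=e^{\kappa s_\pm}$, and two values are distinguished.

* For $\kappa=4G$, $\tau_\pm$ is the **proper time** of distant observers, and $k(E)=H$.
* For $\kappa=8G$, the metric near $\mathcal I^+$ takes, to leading order, the form $-e^{-\gamma}d\tau^2-2\,d\tau\,dR+R^2d\varphi^2$. Thus $\tau_\pm$ is the **Bondi time**, and $k(E)=H-2GH^2$.

We write $H_\kappa=k(E)$. It generates translations of $t=e^{\kappa E}T$. Ref. [1] corresponds to labelling the fields by the clock with $\kappa=0$.

Our observables are the radiation fields at a given reading of the clock:

$$\tilde g=\Phi_-(g)=g\circ\tau_-^{-1},\qquad \tilde f=\Phi_+(f)=f\circ\tau_+^{-1}.\tag{4.2}$$

They are functions on the physical phase space, and hence Dirac observables.

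## V. Physical phase space in clock variables

Let

$$\mathcal B=\Big\{x\in\mathcal X:\ \kappa\int x'^2d\tau<1\Big\}.$$

In this section we prove the following.

*The maps $\Phi_\pm$ are bijections of $\mathcal X$ onto $\mathcal B$, and*

$$\Omega=\int d\tau\,d\tilde g'\wedge d\tilde g=\int d\tau\,d\tilde f'\wedge d\tilde f,\qquad H_\kappa=\int\tilde g'^2d\tau=\int\tilde f'^2d\tau .\tag{5.1}$$

The reflection $x(V)\mapsto x(-V)$ conjugates $\Phi_-$ to $\Phi_+$ and only changes the sign of $\Omega$. It therefore suffices to treat $\Phi_-$, and we drop the subscript.

We have $1\le\tau'\le e^{\kappa E}$ and $\tau^{(n)}=O(|V|^{-n-1})$ for $n\ge2$. The inverse function $V(\tau)$ obeys similar bounds, so $\tilde g\in\mathcal X$. Next,

$$\int_{-\infty}^{\tau(V)}\tilde g'^2d\tau=\int_{-\infty}^Ve^{-\kappa s}g'^2dV=k\big(s(V)\big).\tag{5.2}$$

This proves the formula for $H_\kappa$ and shows that $\tilde g\in\mathcal B$.

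Equation (5.2) also gives $dV/d\tau=1-\kappa\int_{-\infty}^\tau\tilde g'^2$. The integration constant is fixed by the condition $V-e^{-\kappa E}\tau\to0$ at $+\infty$. Hence

$$V(\tau)=\tau-\kappa\int\max(\tau,\tau_1)\,\tilde g'(\tau_1)^2\,d\tau_1 ,\tag{5.3}$$

and $\Phi_-$ is injective. The analogous formula at $\mathcal I^+$ is

$$U(\tau)=\tau-\kappa\int\min(\tau,\tau_1)\,\tilde f'(\tau_1)^2\,d\tau_1 .\tag{5.4}$$

Conversely, take any $\tilde g\in\mathcal B$ and define $V(\tau)$ by (5.3). Its derivative $m$ is bounded below by a positive constant, so $g=\tilde g\circ V^{-1}$ lies in $\mathcal X$. Since $m'=-\kappa\tilde g'^2$,

$$s=\int_{-\infty}^\tau\frac{\tilde g'^2}{m}\,d\tau=-\frac1\kappa\ln m .$$

Thus $V^{-1}$ has the derivative and the behaviour at $+\infty$ required by (4.1). This proves surjectivity.

It remains to calculate $\Omega$. Let $\delta$ denote variations within a finite-dimensional affine family of data. Derivatives with respect to the parameters obey the same fall-off conditions, so we may differentiate under the integrals. Define

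$$\Theta=\int g'\,\delta g\,dV,\qquad D=\int Vg'^2dV,$$

and let $\tilde\Theta,\tilde D$ be the same expressions in $\tilde g$ and $\tau$. Varying $\tilde g\circ\tau=g$ gives

$$(\delta\tilde g)\circ\tau=\delta g-e^{-\kappa s}g'\,\delta\tau .\tag{5.5}$$

Therefore

$$\tilde\Theta=\Theta-\int\delta\tau\,\partial_Vk(s)\,dV,\qquad\tilde D=\int\tau\,\partial_Vk(s)\,dV,\qquad D=\int V\,\partial_Vs\,dV .$$

In $\tilde\Theta+\delta\tilde D$, the terms with $\delta\tau$ cancel. Using $\tau'e^{-\kappa s}=1$, we obtain

$$\begin{aligned}\tilde\Theta+\delta\tilde D-\Theta-\delta D&=\int\big[\tau\,\partial_V(e^{-\kappa s}\delta s)-V\,\partial_V\delta s\big]\,dV\\&=\Big[(\tau e^{-\kappa s}-V)\,\delta s\Big]_{-\infty}^{\infty}.\end{aligned}$$

At $-\infty$, the first factor is bounded and $\delta s=O(V^{-2})$. At $+\infty$, $\delta s$ is bounded and the first factor is $O(1/V)$, because the clock is matched to spatial infinity. The boundary term vanishes, and exterior differentiation proves (5.1).

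Each of the two fields is thus a complete set of Dirac observables with the local bracket

$$\{\tilde g(\tau),\tilde g'(\tau_1)\}=\tfrac12\,\delta(\tau-\tau_1).$$

The bound on the gravitational energy has moved from the Hamiltonian into the radius of $\mathcal B$.

## VI. Time translations and the scattering map

By (5.1), the flow of $H_\kappa$ is linear:

$$\tilde g(\tau)\mapsto\tilde g(\tau+t),\qquad\tilde f(\tau)\mapsto\tilde f(\tau+t).$$

The energy-dependent factor that appears in the action on $g$ and $f$ is absent. The scattering map is

$$\mathcal S=\Phi_+\circ J\circ\Phi_-^{-1}.\tag{6.1}$$

It is a canonical bijection of $\mathcal B$ that commutes with translations. Equations (5.3), (3.2) and (4.1) give it by quadratures and inversions of monotone functions.

### A. Relation to the Hamiltonian

On the slice $t=e^{\kappa E}T$, introduce the radial coordinate

$$\ell=e^{\kappa E}R+\int_R^\infty\big(e^{\kappa E}-e^{\kappa s(T,R')}\big)\,dR' .$$

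For $\kappa=4G$, this is the proper distance, normalized to agree at infinity with the distance from the tip of the cone.

Regard $\mathcal N_\pm=e^{-\kappa s}j_\pm$ as functions of $t$ and $\ell$, extended by zero beyond the axis. They are determined by the Cauchy data at time $t$, and (3.1) gives

$$H_\kappa=\int(\mathcal N_+^2+\mathcal N_-^2)\,d\ell .$$

The free dynamics with this energy translates $\mathcal N_\pm$ with velocity $\pm1$. If the true flow is followed by the inverse free flow, *the Møller limits exist in $L^2$ and are the news functions of the clock observables*:

$$\lim_{t\to+\infty}\mathcal N_+(t,t-\tau)=\tilde f'(\tau),\qquad\lim_{t\to-\infty}\mathcal N_-(t,\tau-t)=\tilde g'(\tau).\tag{6.2}$$

The other component tends to zero in each case.

To prove this, put $R=T-U$. Then

$$t-\ell=e^{\kappa E}U-\int_{-\infty}^U\big(e^{\kappa E}-e^{\kappa s(T,T-U')}\big)\,dU',$$

where we set $s=0$ for $U'>T$. By (3.6) and (3.7), this function tends to $\tau_+(U)$, and its derivative tends uniformly to $\tau_+'$.

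Its inverses $U_t(\tau)$ are uniformly bi-Lipschitz and converge pointwise, together with their derivatives. Since

$$\mathcal N_+(t,t-\tau)=U_t'(\tau)\,j_+\big(T,T-U_t(\tau)\big),$$

the first limit follows from (3.7). The second is its time reverse. Thus $\mathcal S$ is the scattering map of $H_\kappa$ relative to free propagation. This answers, at the classical level, the question left open in Ref. [1].

### B. The lowest nonlinear term

For two densities, write $\langle\rho_1,\rho_2\rangle=\iint|\tau-\tau_1|\,\rho_1(\tau)\rho_2(\tau_1)\,d\tau\,d\tau_1$, and let $I[x]=\langle x'^2,x'^2\rangle$. Equations (5.3) and (5.4) give

$$\Phi_\mp^{-1}(x)=x+\kappa\{x,K_\mp\}+O(\kappa^2),\qquad K_\mp=\tfrac12ED\pm\tfrac14I .$$

Here $E=\int x'^2$ and $D=\int\tau x'^2$. They generate translations and dilations, and both are invariant under $J$. Hence

$$\mathcal S(x)=J\big(x+\kappa\{x,K\}\big)+O(\kappa^2),\qquad K=\tfrac14\big(I+I\circ J\big).\tag{6.3}$$

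Let $a(\omega)$ now denote the amplitude of $x$, as in (3.2), and let $z$ be the positive-frequency part of $x'$. Then $x'^2=2|z|^2+z^2+\bar z^2$, and $J$ reverses the sign of the last two terms. The term $\langle z^2,z^2\rangle$ vanishes because positive frequencies cannot add to zero. Therefore

$$K=2\langle|z|^2,|z|^2\rangle+\langle z^2,\bar z^2\rangle .$$

The Fourier transform of $|\tau|$ is the finite part of $-2/\omega^2$. This gives

$$K=-\frac1{4\pi}\int d^4\omega\;\delta(\omega_1+\omega_2-\omega_3-\omega_4)\,W\,a_1^*a_2^*a_3a_4,$$

$$W=\sqrt{\omega_1\omega_2\omega_3\omega_4}\left[\frac1{(\omega_1+\omega_2)^2}+\frac1{(\omega_1-\omega_3)^2}+\frac1{(\omega_1-\omega_4)^2}\right].\tag{6.4}$$

At tree level, the operator corresponding to (6.3) is $(-i)^{\hat N}(1-i\kappa\hat K)$, where $\hat N$ counts quanta. After the free phase is removed, the connected two-graviton amplitude is

$$\frac{i\kappa}{\pi}\,W\,\delta(\omega_1+\omega_2-\omega_3-\omega_4).\tag{6.5}$$

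Thus *polarized cylindrical waves do scatter*. At this order, the number of quanta is conserved.

### C. Comparison with graviton exchange

We can test (6.5) against an independent calculation. The tree amplitude of a minimally coupled massless scalar is [18]

$$\mathcal M=8\pi G\Big(\frac{\mathsf t\mathsf u}{\mathsf s}+\frac{\mathsf s\mathsf u}{\mathsf t}+\frac{\mathsf s\mathsf t}{\mathsf u}\Big).$$

It has this form in any dimension $d\geq3$, since the contraction $T^{\mu\nu}T'_{\mu\nu}-TT'/(d-2)$ of the two vertices equals $-\mathsf s\mathsf u$ in the $\mathsf t$ channel.

In three dimensions, the normalized s-wave states are $(16\pi^3)^{-1/2}\int d\alpha\,|p\rangle$, where $\alpha$ is the direction of the momentum. Their amplitude is the energy delta function times

$$\frac{i}{32\pi^3}\int d^4\alpha\;\delta^2(\mathbf p_1+\mathbf p_2-\mathbf p_3-\mathbf p_4)\,\mathcal M .\tag{6.6}$$

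Assume $\omega_1\ne\omega_3,\omega_4$, and consider one channel. Let the exchanged momentum have energy $q_0$ and spatial length $q$, and put $\mu=q_0^2-q^2$. Define

$$(c_1,c_2)=\begin{cases}(\omega_1-\omega_2,\ \omega_3-\omega_4)/q&\text{in the }\mathsf s\text{ channel},\\(\omega_1+\omega_3,\ \omega_2+\omega_4)/q&\text{in the }\mathsf t\text{ channel},\end{cases}\qquad y_i=|1-c_i^2|^{1/2}.$$

At each vertex, the spatial momenta form a triangle of area $\frac14q\,y_i\sqrt{|\mu|}$. The angular measure becomes

$$\frac{32\pi\,dq}{q\,|\mu|\,y_1y_2},$$

averaged over the two relative orientations of the triangles. The variable $q$ runs between $|q_0|$ and the nearest zero of $y_1y_2$.

Up to sign, the other two Mandelstam variables differ by $\mu(c_1c_2\pm y_1y_2)$. Their product divided by $\mu$ therefore has the average $\frac14|\mu|(c_1^2y_2^2+c_2^2y_1^2)$. Since $|dy_i/dq|=c_i^2/(qy_i)$, the integrand is a total derivative:

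$$8\pi\int\frac{dq}q\Big(c_1^2\frac{y_2}{y_1}+c_2^2\frac{y_1}{y_2}\Big)=8\pi\,y_1y_2\Big|_{q=|q_0|}=\frac{32\pi\sqrt{\omega_1\omega_2\omega_3\omega_4}}{q_0^2}.$$

The $\mathsf u$ channel follows by exchanging 3 and 4. The sum of the three channels turns (6.6) into $8iGW/\pi$, which is (6.5) with $\kappa=8G$. Hence *the scattering map in Bondi time reproduces the covariant tree amplitude*.

## VII. Quantum theory of fluctuations

Fix a non-zero wave, and put

$$\sigma=\kappa E=-\ln(1-\kappa H_\kappa)>0 .$$

We quantize the linearized fluctuations of the clock observables about it. They scatter by the derivative $L$ of $\mathcal S$.

The one-particle space $\mathfrak h=\dot H^{1/2}(\mathbb R)$ has the norm $(\int|a|^2d\omega)^{1/2}$ and the complex structure $J$. We write $X\approx Y$ if $X-Y$ is a Hilbert–Schmidt (HS) operator. We use Shale's theorem [19]: for a bounded invertible symplectic map $L$, the Fock representations of $J$ and $LJL^{-1}$ are equivalent, and $L$ is unitarily implementable, if and only if $[L,J]\approx0$.

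We shall prove four statements.

1. *If the incoming fluctuations are in the vacuum, the mean number $N(\varepsilon)$ of outgoing quanta with frequency above $\varepsilon>0$ is finite. For every $\Lambda>1$,*

$$\lim_{\varepsilon\to0}\big[N(\varepsilon)-N(\Lambda\varepsilon)\big]=n(\sigma)\ln\Lambda,$$

$$n(\sigma)=\frac{\sigma^3\tanh(\sigma/2)}{6\pi^4}+\frac{2\sigma\coth(\sigma/2)-\sigma\coth\sigma-3}{6\pi^2}>0 .\tag{7.1}$$

2. *$L$ is not unitarily implementable in the Fock representation of $J$, nor in any Fock representation with an equivalent one-particle norm.*

3. *The outgoing representations produced from the vacuum by two waves are equivalent if and only if the waves have the same energy.*

4. *There are dressed in- and out-representations, depending only on $\sigma$, between which $L$ is unitarily implemented.*

The obstruction is infrared. It differs from the ultraviolet obstruction to evolution between curved slices found in Ref. [20].

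### A. The linearized map

Consider operators $x\mapsto\int b(u,v)x'(v)\,dv$ on $\mathfrak h$. By Fourier transformation, the squared HS norm is a constant times

$$\iint|p|\,|p_1|\,|\hat b(p,p_1)|^2\,dp\,dp_1 ,\tag{7.2}$$

where only $pp_1\ne0$ matters. In particular, the operator is HS if $\nabla b\in L^2(\mathbb R^2)$.

For an increasing bi-Lipschitz map $h$, let $C_hx=x\circ h$. This operator is symplectic. It is also bounded on $\dot H^\theta$ for $0<\theta<1$, because the squared norm is a multiple of $\iint|x(u)-x(v)|^2|u-v|^{-1-2\theta}\,du\,dv$.

Varying (4.1) with $\delta g=x$ and exchanging the integrations gives

$$\delta\tau_-(V)=2\kappa\int\tau_-\big(\max(V,V_1)\big)\,g'(V_1)\,x'(V_1)\,dV_1 .$$

By (5.5), the derivative of $\Phi_-$ is $C_{\tau_-}^{-1}(1-B)$, where $B$ has the kernel

$$b(V,V_1)=2\kappa\,e^{-\kappa s_-(V)}g'(V)\;\tau_-\big(\max(V,V_1)\big)\;g'(V_1).$$

With $V^+=\max(V,0)$, write

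$$\tau_-\big(\max(V,V_1)\big)=\tau_-(V^+)+\tau_-(V_1^+)-\tau_-(0)+\chi(V,V_1).$$

The remainder $\chi$ is Lipschitz, and $|\chi|\le C\min(|V|,|V_1|)$. By (3.4), its contribution to $b$ has a square-integrable gradient.

The other three contributions have rank one. Their factors are Lipschitz functions of order $|V|^{-1/2}$ with derivatives of order $|V|^{-3/2}$. Such functions lie in $\mathfrak h$, since their pieces at $|V|\sim2^m$ have norms $O(2^{-m/2})$. Hence $B\approx0$.

The derivative of $\Phi_-$ is therefore bounded on $\mathfrak h$. It is bounded below because it is symplectic, and its range contains $\mathcal X$ by (5.3). So it is invertible. The same holds for $\Phi_+$, and

$$L\approx C_{\tau_+}^{-1}\,J\,C_{\tau_-}.\tag{7.3}$$

### B. The scale-invariant limit

At $(-\infty,+\infty)$, the slopes of $\tau_-$ are $(1,e^\sigma)$ and those of $\tau_+$ are $(e^\sigma,1)$. Replace both functions in (7.3) by the piecewise linear maps with these slopes and a corner at zero. Call the resulting operator $L_\sigma$. It commutes with dilations, so the Mellin transformation reduces it to a $2\times2$ matrix for each $\nu\in\mathbb R$.

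Let $e_R$ and $e_L$ be the restrictions of $|u|^{i\nu}$ to $u>0$ and $u<0$. The combinations

$$\begin{aligned}e^{-\pi\nu/2}(u-i0)^{i\nu}&=e^{-\pi\nu/2}e_R+e^{\pi\nu/2}e_L,\\ e^{\pi\nu/2}(u+i0)^{i\nu}&=e^{\pi\nu/2}e_R+e^{-\pi\nu/2}e_L\end{aligned}$$

have positive and negative frequency, respectively. They are exchanged by $u\mapsto-u$, and so they are orthogonal and equally normalized. In this basis, $J=-iZ$ with $Z=\mathrm{diag}(1,-1)$. Multiplication by $\operatorname{sgn}u$ is

$$\eta=\frac1{\sinh\pi\nu}\begin{pmatrix}-\cosh\pi\nu&-1\\1&\cosh\pi\nu\end{pmatrix}.$$

It satisfies $\eta^2=1$ and $\eta Z+Z\eta=-2\coth\pi\nu$.

Put $\vartheta=\sigma\nu/2$. The two piecewise linear maps act as $e^{i\vartheta(1+\eta)}$ and $e^{i\vartheta(1-\eta)}$. Their off-diagonal entries have modulus $|\sin\vartheta/\sinh\pi\nu|$. We obtain

$$L_\sigma=-i\,e^{i\vartheta\eta}Ze^{i\vartheta\eta}=-i\big[Z+2\coth\pi\nu\,\sin\vartheta\,(\eta\sin\vartheta-i\cos\vartheta)\big].$$

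The off-diagonal entry $\beta$, which describes pair creation, and the invariants are

$$|\beta|=\frac{2\sin^2\vartheta\,\cosh\pi\nu}{\sinh^2\pi\nu},\qquad\operatorname{tr}L_\sigma=-2\sin(\sigma\nu)\coth\pi\nu,\qquad\det L_\sigma=1 .\tag{7.4}$$

### C. Estimates for reparametrizations

Let $\mathcal D$ be the group of smooth increasing bi-Lipschitz maps with $h^{(n)}=O(|u|^{-n-1})$ for $n\ge2$. It contains $\tau_\pm$. Let $\mathcal D_1$ be the normal subgroup of maps with both asymptotic slopes equal to 1.

For any increasing bi-Lipschitz $h$, put $J_h=C_hJC_h^{-1}$. An integration by parts shows that $J_h-J$ has the kernel $-\pi^{-1}\ln Q_h$, where

$$Q_h(u,v)=\frac{h(u)-h(v)}{u-v}=\int_0^1h'\big(\lambda u+(1-\lambda)v\big)\,d\lambda .$$

The Fourier transform of $Q_h$ is $2\pi\widehat{h'}(p+p_1)/|p+p_1|$ for $pp_1>0$, and it vanishes for $pp_1<0$. Hence

$$\|Q_h\|_{\dot H^\theta(\mathbb R^2)}=c_\theta\,\|h'\|_{\dot H^{\theta-1/2}(\mathbb R)} .\tag{7.5}$$

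The logarithm is Lipschitz on the range of $Q_h$. For $0<\theta\le1$, the norm of $\ln Q_h$ is therefore at most a constant times (7.5). We draw three consequences.

**(a)** *If $h\in\mathcal D_1$, then $[C_h,J]\approx0$.*

Indeed, $h'-1\in H^1$, and we may use (7.5) with $\theta=1$.

**(b)** *If $h\in\mathcal D$, the part of $J_h-J$ with output frequency above 1 is HS.*

Equation (7.5) with $\theta=2$ gives $\nabla^2Q_h\in L^2$. The decay of $h''$ gives $|\nabla Q_h|\le C/(1+|u|+|v|)$, so $\nabla Q_h\in L^4$. Thus $\nabla^2\ln Q_h\in L^2$, and this bounds the part $|p|>1$ of (7.2).

For the third consequence, let $h_\varepsilon(u)=\varepsilon h(u/\varepsilon)$. Let $h_0$ be its piecewise linear limit as $\varepsilon\to0$, and let $w$ be the frequency multiplier $\min(\omega^{1/4},\omega^{-1/4})$.

**(c)** *If $h\in\mathcal D$, then $w(J_{h_\varepsilon}-J)$ is HS and tends to $w(J_{h_0}-J)$ in the HS norm.*

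First, $w(J_{h_0}-J)=w[C_{h_0},J]C_{h_0}^{-1}$ is HS. This is because $w$ is square integrable in $\ln\omega$, while the matrix of the commutator is square integrable in $\nu$ by Sec. VII B.

Next, the space with norm $\|wx\|$ is $\dot H^{1/4}+\dot H^{3/4}$. On it and on $\mathfrak h$, the operators $C_{h_\varepsilon}$ and their inverses are uniformly bounded. They converge strongly, since on test functions they converge in $H^1$. On $\mathfrak h$, the adjoints $-JC_{h_\varepsilon}^{-1}J$ converge strongly as well.

Now write $h=h_0\circ r$. Then

$$J_{h_\varepsilon}-J=C_{r_\varepsilon}(J_{h_0}-J)C_{r_\varepsilon}^{-1}+(J_{r_\varepsilon}-J).$$

The preceding remarks also apply to $C_{r_\varepsilon}$, which tends to 1. HS convergence is preserved by a strongly convergent factor on the left, and by a factor with strongly convergent adjoint on the right. So the first term, multiplied by $w$, has the asserted limit.

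The function $r'-1$ is integrable and of bounded variation, and hence lies in $\dot H^{1/4}$. Use $w\le\omega^{-1/4}$ in (7.2), and then (7.5) with $\theta=3/4$. This gives

$$\|w(J_{r_\varepsilon}-J)\|_{\rm HS}\le C\|r_\varepsilon'\|_{\dot H^{1/4}}=O(\varepsilon^{1/4}),$$

which proves (c).

### D. Soft quanta and infrared sectors

The dilation $(\Delta_\varepsilon x)(u)=x(\varepsilon u)$ is unitary on $\mathfrak h$. It commutes with $J$, tends weakly to zero as $\varepsilon\to0$, and satisfies $\Delta_\varepsilon^{-1}C_h\Delta_\varepsilon=C_{h_\varepsilon}$. By (7.3),

$$L^{(\varepsilon)}:=\Delta_\varepsilon^{-1}L\Delta_\varepsilon\to L_\sigma\quad\text{strongly},\tag{7.6}$$

and likewise for the inverses.

**Statement 1.** With $\rho=\tau_+^{-1}$ and $h=\tau_-$, we have

$$[L,J]\approx(J_\rho-J)\,C_\rho JC_h+C_\rho J\,(J_h-J)\,C_h .\tag{7.7}$$

Rescale this relation, multiply it by $w$ and apply (c). The HS remainder drops out, because $w(\omega/\varepsilon)\to0$ pointwise. We obtain

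$$w[L^{(\varepsilon)},J]\to w[L_\sigma,J]\quad\text{in the HS norm}.$$

The mean number of quanta in a frequency band is the squared HS norm of the block of $L$ that maps negative frequencies into that band. This block is a multiple of the corresponding block of $[L,J]$. Therefore

$$N(\varepsilon)-N(\Lambda\varepsilon)\to\frac{\ln\Lambda}{2\pi}\int_{-\infty}^\infty|\beta|^2\,d\nu .$$

To see that $N(\varepsilon)$ is finite, replace $w$ by $\min(\omega^{1/4},1)$. With this weight, $J_h-J$ and $J_\rho-J$ are HS by (b) and (c), and $C_\rho$ is bounded on the weighted space $\mathfrak h+\dot H^{3/4}$. So the weighted commutator (7.7) is HS.

The integral is elementary. We use

$$\frac{\cosh^2\pi\nu}{\sinh^4\pi\nu}=\Big(\frac13+\frac{\partial_\nu^2}{6\pi^2}\Big)\frac1{\sinh^2\pi\nu},\qquad Y(c):=\int_{-\infty}^\infty\frac{1-\cos c\nu}{\sinh^2\pi\nu}\,d\nu=\frac{c\coth(c/2)-2}{\pi},$$

together with $8\sin^4\vartheta=4(1-\cos\sigma\nu)-(1-\cos2\sigma\nu)$. Two integrations by parts give

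$$\frac1{2\pi}\int|\beta|^2d\nu=\frac{4Y(\sigma)-Y(2\sigma)}{12\pi}+\frac{\sigma^2\,[Y(2\sigma)-Y(\sigma)]}{6\pi^3},$$

which is (7.1).

Hence $N(\varepsilon)\sim n(\sigma)\ln(1/\varepsilon)$, whatever the profile of the wave. For weak waves, $n\simeq(30+\pi^2)\sigma^4/360\pi^4$. The absence of a $\sigma^2$ term agrees with the conservation of particle number in (6.4).

**Statement 2.** Suppose that $L$ is implementable for some complex structure with an equivalent norm. Its antilinear part is then HS, and the polar decomposition of its linear part shows that $L$ is a unitary operator for that norm plus a compact one. Apply $L-\lambda$ to $\Delta_\varepsilon x$ and use (7.6). For each $|\lambda|>1$, this gives a constant $c>0$ such that

$$\|(L_\sigma-\lambda)x\|\ge c\,\|x\|$$

on the complexification of $\mathfrak h$.

At $\nu=\pi/2\sigma$, however, (7.4) shows that the matrix $L_\sigma$ has the eigenvalue $\lambda=-\coth(\pi^2/4\sigma)<-1$. Wave packets concentrated near this value of $\nu$ violate the inequality.

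**Statement 3.** The two representations are equivalent exactly when $[L_2^{-1}L_1,J]\approx0$.

If $\sigma_1=\sigma_2$, then $C_{\tau_{+,2}}C_{\tau_{+,1}}^{-1}=C_r$ with $r\in\mathcal D_1$. By (7.3) and (a),

$$L_2^{-1}L_1\approx C_{\tau_{-,2}}^{-1}J^{-1}C_rJ\,C_{\tau_{-,1}}\approx C_{\tau_{-,2}}^{-1}C_r\,C_{\tau_{-,1}} .$$

The last operator again comes from an element of $\mathcal D_1$, and (a) gives the equivalence.

Conversely, if the commutator is HS, then (7.6) implies that $L_{\sigma_2}^{-1}L_{\sigma_1}$ commutes with $J$. Being symplectic, its matrix is then diagonal and unitary, so the two functions $|\beta|$ agree. Since $|\beta|\to\sigma^2/2\pi^2$ as $\nu\to0$, we conclude that $\sigma_1=\sigma_2$.

**Statement 4.** For each $\sigma$, choose $h_-,h_+\in\mathcal D$ with the slopes $(1,e^\sigma)$ and $(e^\sigma,1)$, and define

$$J^\sigma_\pm=C_{h_\pm}^{-1}JC_{h_\pm}.$$

By (7.3), $C_{h_+}LC_{h_-}^{-1}\approx C_{r_1}JC_{r_2}$ with $r_1,r_2\in\mathcal D_1$. This operator commutes with $J$ up to an HS term, so

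$$L\,J^\sigma_-\,L^{-1}\approx J^\sigma_+ .$$

Shale's theorem now gives a unitary scattering matrix between the Fock spaces of $J_-^\sigma$ and $J_+^\sigma$, for every wave of this energy.

The last result also explains the quantization of Ref. [1]. Its vacuum for $\delta g$ and $\delta f$ is carried by the derivatives of $\Phi_\mp$ into states with complex structures $\approx J^\sigma_\mp$. Applied to a single reparametrization, the proof of Statement 1 shows that these states contain $Y(\sigma)/4\pi$ soft quanta per unit of $\ln\omega$. For the fields that distant observers record, the Fock space of Ref. [1] is therefore, at this order, the dressed representation and not the vacuum one.

We have not constructed an interacting quantum theory of the clock observables beyond linearized fluctuations. Such a theory cannot keep the free commutators together with the linear action of $H_\kappa$, because a creation operator with $\omega>1/\kappa$ would violate the bound on the energy. How the commutators are deformed remains open.
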